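\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\B}{\mathbb B^3}
\newcommand{\Sp}{\partial\mathbb B^3}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Sweepouts of the unit 3-ball below area $2\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Almgren--Pitts widths of the unit 3-ball satisfy $\omega_8<2\pi<\omega_{10}$. The upper bound comes from a smooth 8-sweepout of genus at most 2, which contains a 7-sweepout of genus at most 1. The lower bound comes from a sharp inequality between widths and Laplace eigenvalues under nonnegative curvature.
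\end{abstract}

\maketitle

\section{Introduction}

The $p$-width $\omega_p$ of a manifold is the least area bound under which one can find a topologically essential $p$-parameter family of hypersurfaces. In the Euclidean unit ball $\B$ the first three widths equal $\pi$, the area of an equatorial disk. This paper asks how many widths lie below $2\pi$, the area of two such disks.

Chu \cite{Chu} proved that $\omega_6(\B)<2\pi$, using a family of desingularized saddles of genus at most 1. Recently Ko and Shao \cite{KS} showed that $\omega_4(\B)$ is larger than $\pi$ and at most the area of the critical catenoid. To our knowledge, Chu's is still the best result at the level $2\pi$. We answer the question up to one index.

\begin{thm}\label{main}
The widths of the Euclidean unit $3$-ball satisfy
$$\omega_8(\B)<2\pi<\omega_{10}(\B).$$
Moreover, $\omega_{10}(\B)\ge\sqrt{55}\,(4-\pi)>2.02\pi$ and $\omega_9(\B)>1.9\pi$.
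\end{thm}

Thus exactly eight or exactly nine widths are less than $2\pi$. We do not decide between these two possibilities.

The upper bound holds with control of the genus. The terminology is recalled in \S\ref{prelim}.

\begin{thm}\label{sweep}
There are a family $\Psi$ of surfaces in $\B$, parametrized by $\RP^8$, and a projective hyperplane $\RP^7\subset\RP^8$ such that:
\begin{enumerate}[label=(\Alph*)]
\item $\Psi$ is an $8$-sweepout, and $\Psi|_{\RP^7}$ is a $7$-sweepout.
\item $\Psi$ is a smooth family of genus at most $2$, and $\Psi|_{\RP^7}$ is a smooth family of genus at most $1$.
\item Every member of $\Psi$ has area less than $2\pi$.
\end{enumerate}
\end{thm}

The family $\Psi|_{\RP^7}$ improves \cite[Theorem 1.2]{Chu} from 6 to 7 with the same genus and area bounds. It also supplies an example requested in \cite[\S1.1]{Chu}, namely a smooth $k$-sweepout with $k>6$.

Let $\mathcal E_g$ be the space of relative cycles of mass less than $2\pi$ that are $\mathbf F$-limits of smooth properly embedded surfaces of genus at most $g$, with the $\mathbf F$-topology.

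\begin{cor}\label{cup}
With $\Z_2$-coefficients, the cup-length of $\mathcal E_1$ is at least $7$, and that of $\mathcal E_2$ is at least $8$.
\end{cor}

The corresponding bound in \cite[Theorem 1.1]{Chu}, stated there for a topology of local smooth convergence, is 6.

The lower bounds in Theorem \ref{main} come from a general inequality.

\begin{thm}\label{spec}
Let $(M,g)$ be a compact connected Riemannian manifold with convex, possibly empty, boundary. Let $\mu=e^{-\phi}\mathrm{vol}_g$, where $\phi$ is smooth and $\Ric+\Hess\phi\ge0$. Let $0=\lambda_0<\lambda_1\le\cdots$ be the Neumann eigenvalues of $-L$, where $L=\Delta-\nabla\phi\cdot\nabla$. Then the widths of the weighted area satisfy
$$\omega_p(M,g,\mu)\ge\frac{\mu(M)}{\pi}\sqrt{\lambda_p}\qquad\text{for all }p\ge1.$$
\end{thm}

The constant is sharp for every $p$. Indeed, let $N$ be a flat torus, $M=N\times[0,T]$ and $\phi=0$. Then $\omega_p\le p\,\mathrm{vol}(N)$, while $\lambda_p=(p\pi/T)^2$ when $T$ is large.

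We mention some related work. Chodosh and Mantoulidis \cite{CM} computed all widths of the round 2-sphere, where $\omega_8=4\pi$ and $\omega_9=6\pi$. Sun \cite{Sun} computed those of flat 2-tori. Talipov \cite{Tal} recovers the widths from nodal sets of sums of eigenfunctions. For the Allen--Cahn approach to widths, which we use for Theorem \ref{spec}, see Gaspar--Guaraco \cite{GG} and Dey \cite{Dey}. Free boundary minimal surfaces in $\B$ with area below $2\pi$ are now known to exist in every orientable topological type \cite{KKMS}.

\subsection{Open questions}
We expect that $\omega_9(\B)>2\pi$, so that $\omega_p(\B)<2\pi$ exactly when $p\le8$. Our lower bound for $\omega_9$ is about five percent short of this. We also do not know whether an 8-sweepout with area less than $2\pi$ can have genus at most 1.

\subsection{Overview of proofs}
The harmonic polynomials of degree at most 2 form a 9-dimensional space. By Crofton's formula, their zero sets on $\Sp$ have length at most $4\pi$; see \cite{Gut,CM} for sweepouts of this kind. The cones over these curves already give $\omega_8(\B)\le2\pi$.

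To make the inequality strict and control the genus, we replace the tip of each cone by a small copy of the quadric itself. After this, the only members of area $2\pi$ are pairs of orthogonal disks. We open these up with a higher order term that vanishes on $\Sp$. The idea of opening crossing disks with a cubic term, which also lowers the area, is Chu's \cite[Proposition 3.6]{Chu}. We need terms of degree up to 6, and we estimate the area by a different argument, using projections.

For Theorem \ref{spec}, we show that Modica's gradient estimate \cite{Mod} makes the Allen--Cahn min-max values increase as the transition layer is made thinner. For a thick layer these values are bounded below by the linear spectrum. For a thin layer they are bounded above by the widths, through heat flow estimates of Bakry and Ledoux \cite{BL}. This last step resembles Ledoux's proof of Buser's inequality \cite{Led}. To estimate $\omega_{10}(\B)$, we view the ball as a weighted hemisphere.

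\subsection{Organization}
Section \ref{prelim} contains preliminaries. The main results are proved in \S\ref{proofs}, assuming three propositions that are proved in \S\ref{tech}. The appendices contain an area computation, the gradient estimates and an eigenvalue count.

\section{Preliminaries}\label{prelim}

\subsection{Simon--Smith families}
We follow \cite[Definition 2.2]{Chu}.

\begin{defn}
Let $X$ be a compact cubical complex. A \emph{smooth family of genus at most $g$} assigns to each $x\in X$ a closed set $\Phi(x)\subset\B$ and a finite set $P(x)$, of cardinality bounded independently of $x$, so that:
\begin{enumerate}
\item $\Phi(x)\setminus P(x)$ is a smooth properly embedded surface, transverse to $\Sp$.
\item $\Phi$ is continuous in the varifold topology.
\item As $x\to x_0$, $\Phi(x)\to\Phi(x_0)$ smoothly and graphically on compact subsets of $\B\setminus P(x_0)$.
\item For $x$ in a dense set, $P(x)=\emptyset$ and $\Phi(x)$ is orientable of genus at most $g$.
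\end{enumerate}
The genus of a disconnected surface is the sum over its components.
\end{defn}

\subsection{Almgren--Pitts widths}\label{AP}
Let $\mathcal Z$ be the space of relative mod 2 boundaries in $M$, with the flat topology. The sets of finite perimeter, with the $L^1$ topology, form a double cover of $\mathcal Z$ via $\Omega\mapsto\partial\Omega$. The deck transformation is complementation, and the class of this cover is the generator $\bar\lambda\in H^1(\mathcal Z;\Z_2)$; see \cite{LMN,MN}. The mass of $\partial\Omega$ is the perimeter $\Per(\Omega)$ in the interior of $M$. For a weighted manifold we use the weighted perimeter.

A \emph{$p$-sweepout} is an $\mathbf F$-continuous map $\Phi:X\to\mathcal Z$ with $\Phi^*\bar\lambda^p\neq0$. Here $\mathbf F$-continuity means continuity both as cycles and as varifolds. The width $\omega_p$ is the infimum of the maximal mass over all $p$-sweepouts.

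Let $\tilde X\to X$ be the double cover induced by a $p$-sweepout. Then \emph{every continuous odd map $\tilde X\to\R^p$ has a zero}, since otherwise $\Phi^*\bar\lambda$ would be pulled back from $\RP^{p-1}$.

\subsection{Zero sets of polynomials}
Let $\mathcal P$ be the space of polynomials on $\R^3$ of degree at most 17, with any norm. For $f\in\mathcal P$ not identically zero on $\Sp$, put
$$Z(f)=\{f=0\}\cap\B,\qquad a(f)=\area Z(f).$$
Let $\ell(f)$ be $\pi$ times the average number of zeros of $f$ on a great circle of $\Sp$, counted with multiplicity. A \emph{singular zero} is a zero at which the differential vanishes.

By Crofton's formula, $a(f)$ is $2\pi$ times the average number of zeros of $f$ on a chord of $\B$, and the length of $Z(f)\cap\Sp$ is at most $\ell(f)$. We use three consequences.
\begin{enumerate}[label=(Z\arabic*)]
\item The area of $Z(f)$ in any ball of radius $r$ is at most $2\pi r^2\deg f$.
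\item $\ell$ is upper semicontinuous, and $\ell(f)\le4\pi$ if $f$ agrees on $\Sp$ with a polynomial of degree at most 2.
\item $a$ is upper semicontinuous at each $f$ whose singular zeros in $\B$ lie in finitely many smooth curves.
\end{enumerate}
For the semicontinuity, consider a circle or closed chord on which $f\not\equiv0$. The number of zeros on it, with multiplicity, is bounded and upper semicontinuous in $f$, so Fatou's lemma applies. For $f$ as in (Z3), almost every chord contains only simple zeros, so counting with multiplicity does not change $a(f)$.

\section{Proofs of main results}\label{proofs}

\subsection{Proof of Theorem \ref{sweep}}
Let $\mathcal H$ be the 9-dimensional space of polynomials
$$u(x)=x^TAx+b\cdot x+c,\qquad A=A^T,\quad \operatorname{tr}A=0.$$
Let $S$ be the unit sphere of $\mathcal H$, and let $S'=S\cap\{A_{12}=0\}$. Our parameter spaces are $\RP^8=S/\pm$ and $\RP^7=S'/\pm$.

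No $u\in S$ vanishes identically on $\Sp$. Also, either $A$ has rank at least 2, or $u$ is affine and has no singular zeros. Hence (Z3) applies at every polynomial close to $S$.

\medskip\noindent\textbf{Step 1.}
Let $\mathcal C\subset S$ consist of the products of two linear forms with orthogonal gradients. Their zero sets are the pairs of orthogonal equatorial disks.

\begin{lem}\label{dich}
If $u\in S\setminus\mathcal C$, then $\ell(u)<4\pi$ or $a(u)<2\pi$.
\end{lem}

\begin{proof}
Suppose $\ell(u)=4\pi$. The great circles on which $u\not\equiv0$ and $u$ has at most three zeros, with multiplicity, form an open set. This set must be empty. In particular $A\ne0$.

Subtracting its middle eigenvalue from $A$, we can write
$$u=\xi_1\xi_2+b\cdot x+c'\quad\text{on }\Sp,$$
with nonzero linear forms $\xi_1,\xi_2$. On the great circle $\{\xi_i=0\}$ the function $u$ is affine, so it vanishes identically there. Thus $c'=0$, and $b$ is parallel to both $\nabla\xi_1$ and $\nabla\xi_2$.

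If $b\ne0$, then $u=\xi_1(k_1\xi_1+k_2)$ on $\Sp$ with $k_2\neq0$. A great circle close to, but different from, $\{\xi_1=0\}$ then carries only two zeros, both simple. Hence $b=0$.

Since $u$ is harmonic, $u=\xi_1\xi_2+k(1-|x|^2)$ with $3k=\nabla\xi_1\cdot\nabla\xi_2$. Here $k\ne0$ because $u\notin\mathcal C$. After a rotation and a change of sign, $u$ is as in Lemma \ref{hyp}, which gives $a(u)<2\pi$.
\end{proof}

\noindent\textbf{Step 2.}
To open up the members of $\mathcal C$, define a linear map $T_\epsilon:\mathcal H\to\mathcal P$ by
\begin{align*}
T_\epsilon u&=u+\epsilon(1-|x|^2)\,G(u),\\
G(u)&=A_{13}x_2-A_{23}x_1+(A_{11}-A_{22})|x|^2+A_{12}|x|^4.
\end{align*}
Note that $T_\epsilon u=u$ on $\Sp$. Call $f$ \emph{regular} if neither $f$ on $\B$ nor $f|_{\Sp}$ has a singular zero. The next two propositions are proved in \S\ref{tech}.

\begin{prop}\label{area}
There is an open neighborhood $\mathcal N$ of $\mathcal C$ in $S$ such that, for all sufficiently small $\epsilon>0$, we have $a(T_\epsilon u)<2\pi$ for every $u\in\mathcal N$.
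\end{prop}

\begin{prop}\label{genus}
For each sufficiently small $\epsilon>0$, the surface $Z(f)$ has genus at most $2$ for all regular $f$ in a neighborhood of $T_\epsilon S$ in $\mathcal P$. It has genus at most $1$ for all regular $f$ in a neighborhood of $T_\epsilon S'$.
\end{prop}

The set $K=\{u\in S\setminus\mathcal N:a(u)\ge2\pi\}$ is compact by (Z3). By Lemma \ref{dich} and (Z2), there is $\delta>0$ with $\ell\le4\pi-2\delta$ on $K$. Fix $s\in(0,1)$ with $(1-s)(2\pi-\delta)+4\pi s<2\pi$, and set
$$\mathcal A(f)=s\,a(f)+(1-s)\frac{\ell(f)}2 .$$
Geometrically, $\mathcal A(f)$ bounds the area of $\sqrt s\,Z(f)$ together with the conical collar joining it to $\Sp$.

We have $\mathcal A<2\pi$ on $K$ by the choice of $s$, since $a\le4\pi$ on $S$. On the rest of $S\setminus\mathcal N$ we have $a<2\pi$ and $\ell\le4\pi$, so again $\mathcal A<2\pi$. By compactness and semicontinuity, $\mathcal A(T_\epsilon u)<2\pi$ on $S\setminus\mathcal N$ when $\epsilon$ is small. On $\mathcal N$ the same inequality follows from Proposition \ref{area} and $\ell(T_\epsilon u)=\ell(u)\le4\pi$. So we may fix $\epsilon>0$ for which Proposition \ref{genus} holds, (Z3) applies on $T_\epsilon S$, and
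\begin{equation}\label{mixed}
\mathcal A(f)<2\pi\qquad\text{for all }f\in T_\epsilon S.
\end{equation}

\noindent\textbf{Step 3.}
We approximate the conical collar using a diffeomorphism. For $\eta\in(0,1)$, choose an increasing diffeomorphism $R$ of $[0,1]$ with $R(\rho)=\sqrt s\,\rho$ on $[0,1-\eta]$. Define a diffeomorphism of $\B$ by $F_\eta(\rho\theta)=R(\rho)\theta$, where $\theta\in\Sp$.

Let $n_r$ and $n_T$ be the radial and spherical parts of the unit normal of $Z(f)$. The Jacobian of $F_\eta$ along $Z(f)$ is at most
$$\frac{R^2}{\rho^2}|n_r|+\frac{RR'}{\rho}|n_T|.$$
On the shell $\rho\ge1-\eta$, apply the area formula for radial projection to the first term and the coarea formula to the second. This gives
$$\area F_\eta(Z(f))\le s\,a(f)+17\area(D_\eta(f))+\frac{1-s(1-\eta)^2}{2}\sup_{1-\eta\le\rho\le1}\ell\big(f(\rho\,\cdot)\big),$$
where $D_\eta(f)$ is the set of $\theta\in\Sp$ such that $f(\rho\theta)=0$ for some $\rho\in[1-\eta,1]$.

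Suppose $\eta_j\to0$ and $f_j\to f\in T_\epsilon S$. Then $|f|\le o(1)$ on $D_{\eta_j}(f_j)$, so the area of this set tends to zero. By (Z2), (Z3) and \eqref{mixed},
$$\limsup_j\area F_{\eta_j}(Z(f_j))\le\mathcal A(f)<2\pi.$$
Since $T_\epsilon S$ is compact, we can therefore fix $F=F_\eta$ such that
\begin{equation}\label{final}
\area F(Z(f))<2\pi\quad\text{for all $f$ in a neighborhood of $T_\epsilon S$ in $\mathcal P$.}
\end{equation}

\noindent\textbf{Step 4.}
It remains to put the family in general position. Polynomials in $\mathcal P$ take arbitrary 1-jets at any 9 distinct points. A singular zero in $\R^3$ imposes 4 conditions on a point with 3 coordinates. A singular zero of the restriction to $\Sp$ imposes 3 conditions on a point with 2 coordinates.

By parametric transversality, almost every linear map $T:\mathcal H\to\mathcal P$ therefore has the following property. For $1\le k\le9$ and for each of the two kinds of singular zero, the tuples consisting of $u\in S$ and $k$ distinct singular zeros of $Tu$ of that kind form a manifold of dimension $8-k$. For $S'$ the dimension is $7-k$. Taking $k=9$, we see that every $Tu$ has at most 8 singular zeros of each kind. Taking $k=1$, we see that $Tu$ is regular for almost every $u\in S$ and for almost every $u\in S'$.

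Choose such a $T$ so close to $T_\epsilon$ that \eqref{final} and Proposition \ref{genus} apply to its values, and define
$$\Psi([u])=F(Z(Tu)).$$
Then (C) holds. Let $P([u])$ be the image under $F$ of the singular zeros of both kinds that lie in $\B$. Away from $P([u])$, the implicit function theorem gives smoothness and smooth convergence. By (Z1), area does not concentrate near $P([u])$, so $\Psi$ is continuous as a family of varifolds. Proposition \ref{genus} now gives (B).

Finally, $u\mapsto F(\{Tu>0\}\cap\B)$ is continuous in $L^1$ and sends antipodal points to complementary sets. The boundary of this set is $\Psi([u])$ with multiplicity one. Hence $\Psi$ is $\mathbf F$-continuous, and $\Psi^*\bar\lambda$ is the class of the cover $S\to\RP^8$. This class generates the cohomology rings of $\RP^8$ and $\RP^7$, which proves (A). \qed

\subsection{Proof of Corollary \ref{cup}}
The map $\Psi$ sends $\RP^8$ continuously into $\mathcal E_2$ and $\RP^7$ into $\mathcal E_1$. By (A), $\bar\lambda^8$ is nonzero on $\mathcal E_2$ and $\bar\lambda^7$ is nonzero on $\mathcal E_1$. \qed

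\subsection{Proof of Theorem \ref{spec}}
Call a smooth even function $W:\R\to[0,\infty)$ \emph{admissible} if it vanishes exactly at two points $\pm m\ne0$, and equals $C(|t|-m)^2$ for $|t|\ge m-\delta$, for some $C,\delta>0$. Put
$$\sigma(W)=\int_{-m}^m\sqrt{2W}\,dt,\qquad E_{\epsilon,W}(u)=\int_M\Big(\frac\epsilon2|\nabla u|^2+\frac{W(u)}\epsilon\Big)d\mu .$$
Let $\mathcal K_p$ be the class of compact symmetric subsets of $H^1(M)$ on which every continuous odd map to $\R^p$ has a zero. This class is preserved by continuous odd maps. For an even functional $E$, let
$$c_p(E)=\inf_{K\in\mathcal K_p}\max_KE .$$
The following comparison is proved in \S\ref{monoproof}.

\begin{prop}\label{mono}
If $W$ and $W_1$ are admissible, then for all sufficiently small $\epsilon>0$,
$$\frac{c_p(E_{1,W})}{\sigma(W)}\le\frac{c_p(E_{\epsilon,W_1})}{\sigma(W_1)} .$$
\end{prop}

Fix $\delta\in(0,1)$. We choose $W$ to match the spectrum and $W_1$ to match the heat flow.

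\medskip\noindent\textbf{Step 1.}
Since $\int_{-1}^1\sqrt{1-t^2}\,dt=\pi/2$, there is an admissible $W$ with
$$W(t)\ge\frac{\lambda_p}2(1-t^2)\ \text{ for all }t,\qquad \sigma(W)\le\frac\pi2\sqrt{\lambda_p}+\delta.$$
Each $K\in\mathcal K_p$ contains a function $u$ that is $\mu$-orthogonal to the eigenfunctions of $\lambda_0,\dots,\lambda_{p-1}$. For this function, $\int|\nabla u|^2d\mu\ge\lambda_p\int u^2d\mu$. Therefore
\begin{equation}\label{low}
c_p(E_{1,W})\ge\tfrac12\lambda_p\,\mu(M).
\end{equation}

\noindent\textbf{Step 2.}
Let $\gamma$ be the standard Gaussian density, $\Gamma$ its distribution function, and $J(\theta)=\int_0^\theta\sqrt\gamma$. Since $\int\sqrt\gamma\,dJ=1$, there is an admissible $W_1$, with zeros $\pm m_1$ and $m_1<J(\infty)$, such that
$$W_1(J(\theta))\le\tfrac12\gamma(\theta)\ \text{ whenever }|J(\theta)|\le m_1,\qquad\sigma(W_1)\ge1-\delta.$$

Fix $\epsilon>0$. Given a set $\Omega$ of finite perimeter, let $w$ be the Neumann heat flow of $\chi_\Omega$ for the operator $L$, at time $t=\epsilon^2/2$. Let $\theta=\Gamma^{-1}(w)$, and let $u_\Omega$ be $J(\theta)$ truncated at $\pm m_1$. If $\Omega$ is null or of full measure, this means $u_\Omega=-m_1$ or $u_\Omega=m_1$, and the energy is zero. Otherwise Lemma \ref{grad}(2) gives
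$$E_{\epsilon,W_1}(u_\Omega)\le\int_M\Big(\frac\epsilon2\gamma(\theta)|\nabla\theta|^2+\frac{\gamma(\theta)}{2\epsilon}\Big)d\mu\le\frac1\epsilon\int_M\gamma(\theta)\,d\mu\le\Per(\Omega).$$

The function $u_\Omega$ is a fixed Lipschitz, piecewise smooth function of $w$. So $\Omega\mapsto u_\Omega$ is continuous from $L^1$ to $H^1$. Also $u_{M\setminus\Omega}=-u_\Omega$. By \S\ref{AP}, the double cover of any $p$-sweepout is sent onto a member of $\mathcal K_p$. Hence
\begin{equation}\label{up}
c_p(E_{\epsilon,W_1})\le\omega_p(M,g,\mu)\qquad\text{for every }\epsilon>0.
\end{equation}
Combining \eqref{low}, \eqref{up} and Proposition \ref{mono}, we obtain
$$\omega_p(M,g,\mu)\ge(1-\delta)\frac{\lambda_p\,\mu(M)}{\pi\sqrt{\lambda_p}+2\delta}.$$
Letting $\delta\to0$ proves the theorem. \qed

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
Theorem \ref{sweep} gives $\omega_8(\B)<2\pi$.

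For $\omega_{10}$, give $\B$ the metric $g=4(1+|x|^2)^{-2}g_{\rm Eucl}$, which makes it a round unit hemisphere. Let $\psi\in[0,\pi/2]$ be the $g$-distance from the origin, and let $c=\cos\psi$. Then $|x|=\tan(\psi/2)$ and $g=(1+c)^2g_{\rm Eucl}$.

Take $\phi=2\log(1+c)$. The weighted area is then exactly the Euclidean area, so the widths are unchanged. The boundary is totally geodesic. Since $\Hess c=-cg$ and $|dc|^2=1-c^2$,
$$\Ric+\Hess\phi=2g-\frac{2c}{1+c}\,g-\frac{2\,dc\otimes dc}{(1+c)^2}\ge\Big(2-\frac2{1+c}\Big)g\ge0 .$$
The total measure is
$$\mu(\B)=\int_{\B}\frac{2\,dx}{1+|x|^2}=2\pi(4-\pi).$$
Lemma \ref{eig} gives $\lambda_{10}\ge55/4$. By Theorem \ref{spec},
$$\omega_{10}(\B)\ge\sqrt{55}\,(4-\pi)=6.366\ldots>2.02\pi .$$

For $\omega_9$, use the Euclidean metric and $\phi=0$. The Neumann eigenvalues are the squares of the zeros of the derivatives $j_l'$ of the spherical Bessel functions, with multiplicity $2l+1$. The only such frequencies below $4.49$ are $0$, $2.08\ldots$ and $3.34\ldots$, for $l=0,1,2$ respectively \cite[Chapter 10]{AS}. These account for nine eigenvalues. So $\sqrt{\lambda_9}\ge4.49$, and $\omega_9(\B)\ge\frac43\cdot4.49>1.9\pi$. \qed

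\section{Technical ingredients}\label{tech}

\subsection{A normal form near two planes}
Propositions \ref{area} and \ref{genus} both rest on the following lemma.

\begin{lem}\label{normal}
Let $0<\epsilon_j\to0$ and $u_j\to u$ in $S$, where $u$ has a singular zero and its matrix $A$ has rank $2$. Let $f_j=T_{\epsilon_j}u_j+o(\epsilon_j)$ in $\mathcal P$. Along a subsequence, there are convergent Euclidean coordinate systems $(y_1,y_2,z)$ and constants $\kappa_j\to\kappa>0$ such that
$$f_j/\kappa_j=y_1y_2+\delta_jh_j,\qquad 0<\delta_j\to0,\quad h_j\to h\text{ in }\mathcal P.$$
The polynomial $q(z)=h(0,0,z)$ is nonzero and has degree at most $6$. Its degree is at most $4$ if all $u_j$ lie in $S'$. If $u\in\mathcal C$, the origins of the coordinate systems tend to the center of $\B$.
\end{lem}

\begin{proof}
We first claim that $(1-|x|^2)G(u)$ has degree at least 3 on every line parallel to $\ker A$. The degree is 6 if $A_{12}\ne0$. It is 4 if $A_{12}=0$ and $A_{11}\ne A_{22}$. In the remaining case,
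$$0=\det A=-A_{11}(2A_{11}^2+A_{13}^2+A_{23}^2),$$
so $A_{11}=0$ and $\ker A$ is spanned by $(-A_{23},A_{13},0)\neq0$. The linear form $G(u)$ takes the value $A_{13}^2+A_{23}^2\ne0$ on this vector, so the degree is 3. This proves the claim.

The matrix of $u_j$ has eigenvalues $\alpha_j$, $-\beta_j$ and $\beta_j-\alpha_j$, where $\alpha_j$ and $\beta_j$ have the same positive limit. Diagonalize it and complete the square in the first two variables, to get
$$u_j=\alpha_jX^2-\beta_jY^2+q_j(z).$$
Here $z$ vanishes at the center of $\B$, and $q_j$ has degree at most 2, with $z^2$-coefficient $\beta_j-\alpha_j$. Since $u$ has a singular zero, $q_j\to0$. Put $y_{1,2}=(X\pm Y)/\sqrt2$ and $\kappa_j=\alpha_j+\beta_j$. Then
$$f_j-\kappa_jy_1y_2=q_j(z)+\frac{\alpha_j-\beta_j}2(y_1^2+y_2^2)+\epsilon_j(1-|x|^2)G(u_j)+o(\epsilon_j).$$
Let $\delta_j=\|q_j\|+\epsilon_j$. The right side is $O(\delta_j)$, so $h_j$ subconverges.

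Now restrict the right side to the $z$-axis. By the claim, its part of degree at least 3 has norm bounded below by a positive multiple of $\epsilon_j$. It also differs from $q_j$ by $O(\epsilon_j)$. Its norm is therefore bounded below by a positive multiple of $\delta_j$, and so $q\neq0$. The degree bounds follow from the formula for $G$, and the last assertion follows from the construction.
\end{proof}

\subsection{Proof of Proposition \ref{area}}
If the proposition fails, there are $\epsilon_j\to0$ and $u_j\to u\in\mathcal C$ such that $f_j=T_{\epsilon_j}u_j$ satisfies $a(f_j)\ge2\pi$. Apply Lemma \ref{normal}. Write $\delta=\delta_j$ and $\Sigma=Z(f_j)$, and let $(n_1,n_2,n_3)$ be the unit normal of $\Sigma$ in the new coordinates. We will integrate the elementary inequality
\begin{equation}\label{point}
1\le|n_1|+|n_2|+|n_3|-\tfrac12\min(|n_1|,|n_2|).
\end{equation}
The integral $\int_\Sigma|n_i|$ is the area, with multiplicity, of the projection of $\Sigma$ along the $i$-th axis. The multiplicity is at most 6 almost everywhere.

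On $\B$ we have $\partial_{y_1}f_j/\kappa_j=y_2+O(\delta)$. So outside a strip $|y_2|\le C\delta$, each chord parallel to the $y_1$-axis meets $\Sigma$ at most once. The same holds with $y_1$ and $y_2$ exchanged. Moreover $|y_1y_2|\le C\delta$ on $\Sigma$. Hence
$$\int_\Sigma|n_1|\le\pi+C\delta,\qquad\int_\Sigma|n_2|\le\pi+C\delta,\qquad\int_\Sigma|n_3|\le C\delta\log\frac1\delta .$$

For the last term of \eqref{point}, set $y_i=\sqrt\delta\,Y_i$. Then $f_j/(\kappa_j\delta)\to Y_1Y_2+q(z)$ smoothly on compact sets. Thus $\Sigma$ contains a graph $Y_2=v_j(Y_1,z)$ over $[1,2]\times[-\frac12,\frac12]$, with $v_j\to-q(z)/Y_1$ in $C^1$. On this graph,
$$|n_2|\,dA=\sqrt\delta\,dY_1dz,\qquad|n_1|=|\partial_{Y_1}v_j|\,|n_2|.$$
Since $q\not\equiv0$, there is $c>0$ with $\int_\Sigma\min(|n_1|,|n_2|)\ge2c\sqrt\delta$ for large $j$. Altogether,
$$a(f_j)\le2\pi+C\delta\log\frac1\delta-c\sqrt\delta<2\pi$$
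for large $j$, a contradiction. \qed

\subsection{Proof of Proposition \ref{genus}}
If the proposition fails, there are $\epsilon_j\to0$, $u_j\to u$ in $S$ (respectively $S'$), and regular polynomials $f_j=T_{\epsilon_j}u_j+o(\epsilon_j)$ such that $Z(f_j)$ has genus greater than 2 (respectively 1). We will embed $Z(f_j)$ in a surface of smaller genus, which is impossible. There are three cases.

\medskip\noindent\textbf{Case (1).} Suppose $u$ has no singular zero in $\B$. For large $j$, $Z(f_j)$ is a normal graph over a subset of the smooth part of the quadric $\{u=0\}$. That smooth part has genus zero.

\medskip\noindent\textbf{Case (2).} Suppose $u$ has a singular zero in $\B$ and $A$ is invertible. Expanding about the critical point of $f_j$, write
$$f_j(x)=c_j+(x-x_j)^TA_j(x)(x-x_j),$$
where $A_j(x)$ is symmetric and tends smoothly to $A$ on $\B$. The map
$$x\mapsto(A^{-1}A_j(x))^{1/2}(x-x_j)$$
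is $C^1$-close to a translation, so it embeds $\B$. It takes $Z(f_j)$ into the smooth part of the quadric $\{y^TAy=-c_j\}$, which has genus zero.

\medskip\noindent\textbf{Case (3).} Suppose $u$ has a singular zero in $\B$ and $A$ has rank 2. Apply Lemma \ref{normal}, and work in a cylinder $\{|y|\le R,\ |z|\le R\}$ containing $\B$ in its interior. For each $z$, the function $f_j(\cdot,z)$ has a unique critical point $w_j(z)$ there, and $w_j=O(\delta_j)$ in every $C^k$ norm. So
$$p_j(z):=f_j(w_j(z),z)/\kappa_j=\delta_jh_j(0,0,z)+O(\delta_j^2),$$
and $p_j/\delta_j\to q$ smoothly. By Rolle's theorem, for large $j$ the number $r$ of zeros of $p_j$ in $[-R,R]$ is at most 6 (respectively 4). Adding a tiny constant to the regular polynomial $f_j$ does not change the topology of $Z(f_j)$, so we may assume these zeros are simple.

Apply the change of variables of Case (2) to $y$, with $z$ as a parameter. It embeds $Z(f_j)$ in the smooth surface
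$$Q=\{y_1y_2+p_j(z)=0,\ |z|<R\}.$$
The sets $Q\cap\{y_2>0\}$ and $Q\cap\{y_2<0\}$ are graphs over half-strips, so they are disks. They are glued along $Q\cap\{y_2=0\}$, which consists of at most $r$ disjoint lines. Hence the first Betti number of $Q$ is at most $\max(r-1,0)$. The genus of $Q$ is at most half of this, and thus at most 2 (respectively 1). \qed

\subsection{Proof of Proposition \ref{mono}}\label{monoproof}
$\;$

\medskip\noindent\textbf{Step 1.}
We join the two functionals by a path. Let $\pm m$ be the zeros of $W$, and let $\kappa=\sigma(W_1)/\sigma(W)$. Define an odd increasing function $h$ on $[-m,m]$ by
$$\int_0^{h(t)}\sqrt{2W_1}=\kappa\int_0^t\sqrt{2W}.$$
Both potentials are quadratic near their zeros, so $h$ is affine near $\pm m$. Extend it affinely to a diffeomorphism of $\R$. Then $W_1(h)h'^2=\kappa^2W$ everywhere.

Let $b=\kappa/(\epsilon h'^2)$. This function is smooth and even, and is constant near and beyond $\pm m$. Take $\epsilon$ so small that $b\ge1$. For $\tau\in[0,1]$ set
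$$E^\tau(u)=\int_M\Big(\frac{|\nabla u|^2}{2b(u)^\tau}+b(u)^\tau W(u)\Big)d\mu,\qquad c(\tau)=c_p(E^\tau).$$
Then $E^0=E_{1,W}$ and $\kappa E^1(u)=E_{\epsilon,W_1}(h\circ u)$. As $u\mapsto h\circ u$ is an odd homeomorphism of $H^1$, it suffices to prove $c(0)\le c(1)$. The function $c$ is finite, since $\{0\}\in\mathcal K_p$. It is continuous, since $E^{\tau'}\le(\max b)^{|\tau-\tau'|}E^\tau$.

\medskip\noindent\textbf{Step 2.}
Fix $\tau<1$, and let $h_\tau(t)=\int_0^tb^{-\tau/2}$. In the variable $v=h_\tau\circ u$, the functional $E^\tau$ becomes $E_{1,W_\tau}$, where the potential defined by $W_\tau\circ h_\tau=b^\tau W$ is admissible. This functional is even, $C^1$ and coercive, and satisfies the Palais--Smale condition. Its critical points are smooth Neumann solutions of $Lv=W_\tau'(v)$. We call the corresponding functions $u$ critical.

Lemma \ref{grad}(1) says that $|\nabla u|^2/(2b(u)^\tau)\le b(u)^\tau W(u)$ for every critical $u$. Therefore
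$$D(u):=\partial_\tau E^\tau(u)=\int_M\log b(u)\Big(b(u)^\tau W(u)-\frac{|\nabla u|^2}{2b(u)^\tau}\Big)d\mu\ge0$$
for every critical $u$. The functional $D$ is continuous on $H^1$. So for each $\eta>0$, the set $\mathcal O=\{D>-\eta\}$ is a neighborhood of the critical set.

\medskip\noindent\textbf{Step 3.}
Apply the equivariant deformation lemma \cite[Theorem A.4]{Rab} in the variable $v$. It gives $\delta>0$ and an odd homeomorphism $\varphi$ of $H^1$ such that $E^\tau\circ\varphi\le E^\tau$ and
$$\varphi\big(\{E^\tau\le c(\tau)+\delta\}\setminus\mathcal O\big)\subset\{E^\tau\le c(\tau)-\delta\}.$$
For small $t>0$, choose $K\in\mathcal K_p$ with $\max_KE^{\tau+t}\le c(\tau+t)+t^2$. If $t$ is small enough, then $E^\tau\le c(\tau)+\delta$ on $K$.

Since $\varphi(K)\in\mathcal K_p$, some $u\in K$ has $E^\tau(\varphi(u))\ge c(\tau)$. This $u$ must lie in $\mathcal O$. The function $\tau\mapsto E^\tau(u)$ is convex, so
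$$c(\tau)\le E^\tau(u)\le E^{\tau+t}(u)-tD(u)\le c(\tau+t)+t^2+\eta t .$$
As $\eta$ is arbitrary, the lower right Dini derivative of $c$ is nonnegative on $[0,1)$. Since $c$ is continuous, it is nondecreasing. \qed

\appendix
\section{Hyperboloids through two great circles}

\begin{lem}\label{hyp}
Let $u=\alpha x_1^2-\beta x_2^2+k(1-|x|^2)$, where $\alpha>\beta\ge0$ and $k=(\alpha-\beta)/3$. Then $a(u)<2\pi$.
\end{lem}

\begin{proof}
If $\beta=0$, then $u>0$ in the open ball and $a(u)=0$. Assume $\beta>0$, and let $H$ be the part in the unit disk of the hyperbola
$$(\beta+k)x_2^2-(\alpha-k)x_1^2=k.$$
The slice of $Z(u)$ at height $x_3=\cos t$ is $(\sin t)H$, for $0<t<\pi$. Let $s$ be arclength on $H$, and let $P(s)\in[0,1]$ be the distance from the origin to the tangent line. The area element of $Z(u)$ is
$$\sin t\,\sqrt{\sin^2t+P^2\cos^2t}\ dt\,ds\le\sin t\,\big((1-P)\sin t+P\big)\,dt\,ds,$$
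where we used convexity in $P$. Integrating in $t$ gives
\begin{equation}\label{hyparea}
a(u)\le\frac\pi2\int_H\Big(1+\Big(\frac4\pi-1\Big)P\Big)ds .
\end{equation}

Let $(0,d)$ be the vertex of the upper branch of $H$, so $0<d<1$. The tangent line at a point $(x_1,x_2)$ of this branch passes through $(0,d^2/x_2)$. Hence $P\le d$.

The branch is a convex arc in the region $\{x_2\ge d,\ |x_1|\le x_2\tan\vartheta\}$, where $\tan\vartheta=\sqrt{\beta/\alpha}<1$. Its endpoints are $(\pm\sin\vartheta,\cos\vartheta)$. So it is no longer than the path along the boundary of this region with the same endpoints. That path has length
$$2\Big(1-\frac d{\cos\vartheta}\Big)+2d\tan\vartheta=2-2d\tan\Big(\frac\pi4-\frac\vartheta2\Big)\le2-2(\sqrt2-1)d .$$
There are two congruent branches, so \eqref{hyparea} gives
$$a(u)\le2\pi\Big(1+\Big(\frac4\pi-1\Big)d\Big)\big(1-(\sqrt2-1)d\big).$$
This is less than $2\pi$ because $4/\pi<\sqrt2$.
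\end{proof}

\section{Two gradient estimates}

Part (1) below is Modica's estimate \cite{Mod}, and part (2) is due to Bakry and Ledoux \cite{BL}. We include the short proofs, because our manifolds have a weight and a boundary.

\begin{lem}\label{grad}
Let $(M,g,\mu)$ be as in Theorem \ref{spec}.
\begin{enumerate}
\item If $W\ge0$ is smooth and $v$ is a smooth Neumann solution of $Lv=W'(v)$, then $|\nabla v|^2\le2W(v)$.
\item Let $\Omega$ have finite perimeter, with $0<\mu(\Omega)<\mu(M)$. Let $w$ solve $\partial_tw=Lw$ with the Neumann condition and initial value $\chi_\Omega$, and put $\theta=\Gamma^{-1}(w)$. Then for $t>0$,
$$|\nabla\theta|^2\le\frac1{2t},\qquad\int_M\gamma(\theta)\,d\mu\le\sqrt{2t}\,\Per(\Omega).$$
\end{enumerate}
\end{lem}

\begin{proof}
The curvature assumption gives Bochner's inequality
$$\tfrac12L|\nabla f|^2\ge|\Hess f|^2+\nabla f\cdot\nabla Lf.$$
Convexity of the boundary gives $\partial_\nu|\nabla f|^2\le0$ whenever $\partial_\nu f=0$, where $\nu$ is the outward normal.

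(1) Let $P=|\nabla v|^2-2W(v)$. Then $\partial_\nu P\le0$, and
$$\tfrac12LP\ge|\Hess v|^2-W'(v)^2,\qquad(\Hess v)\nabla v=\tfrac12\nabla P+W'(v)\nabla v.$$
Where $\nabla v\ne0$, it follows that $\frac12LP\ge W'(v)|\nabla v|^{-2}\,\nabla v\cdot\nabla P$. Suppose $\max P>0$. Then $\nabla v\neq0$ at each maximum point of $P$. The strong maximum principle and Hopf's lemma make $P$ a positive constant. This is impossible at a maximum point of $v$, where $\nabla v=0$.

(2) For $t>0$ we have $0<w<1$ and $\partial_t\theta=L\theta-\theta|\nabla\theta|^2$. So $U=|\nabla\theta|^2$ satisfies
$$\partial_tU\le LU-2\theta\,\nabla\theta\cdot\nabla U-2U^2,\qquad\partial_\nu U\le0 .$$
Comparing with $1/(2(t-t_0))$ and letting $t_0\downarrow0$ gives $U\le1/(2t)$.

Next, for $\delta>0$, the function $\sqrt{|\nabla w|^2+\delta}$ is a subsolution of the heat equation with nonpositive normal derivative. Thus $\int|\nabla w|\,d\mu$ is nonincreasing in time, for any initial value. Approximating $\chi_\Omega$ in $L^1$ by smooth functions whose total variations tend to $\Per(\Omega)$, we obtain $\int|\nabla w|\,d\mu\le\Per(\Omega)$. Finally,
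$$\frac d{dt}\int_M\gamma(\theta)\,d\mu=-\int_M\theta\,Lw\,d\mu=\int_M\nabla\theta\cdot\nabla w\,d\mu\le\frac{\Per(\Omega)}{\sqrt{2t}}.$$
Since $\int\gamma(\theta)\,d\mu\to0$ as $t\to0$, integration in $t$ finishes the proof.
\end{proof}

\section{Eigenvalues of the weighted hemisphere}

\begin{lem}\label{eig}
For the weighted hemisphere of \S\ref{mainproof}, $\lambda_{10}\ge55/4$.
\end{lem}

\begin{proof}
Put $r=\tan(\psi/2)$ and $c=\cos\psi$. The measure $\mu$ is the product of $r^2d\psi$ and the area measure of the unit sphere. On functions $f(\psi)Y_l$, with $Y_l$ a spherical harmonic of degree $l$, the operator $-L$ acts as
$$H_lf=-f''-\frac2{\sin\psi}f'+\frac{l(l+1)}{\sin^2\psi}f,\qquad f'(\pi/2)=0 .$$
The eigenvalues of $H_l$ increase with $l$. The substitution $w=rf$ turns $H_l$ into the operator
\begin{equation}\label{schr}
-w''+\Big(\frac{l(l+1)}{\sin^2\psi}+\frac1{1+c}\Big)w,\qquad w(0)=0,\quad w'(\pi/2)=w(\pi/2).
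\end{equation}
Imposing $w(\pi/2)=0$ is one linear constraint. So the $(k+1)$-st eigenvalue of \eqref{schr} is at least the $k$-th Dirichlet eigenvalue. We now count the eigenvalues below $55/4$.

\medskip\noindent\emph{The case $l=0$.} The second Dirichlet eigenvalue of $-w''$ on $(0,\pi/2)$ is 16. So $H_0$ has at most two eigenvalues below $55/4$.

\medskip\noindent\emph{The cases $l=1,2$.} Let $\nu^2$ be the second eigenvalue of $-w''+2w/\sin^2\psi$ under the boundary conditions of \eqref{schr}. The first Dirichlet eigenfunction is $\sin^2\psi\cos\psi$, with eigenvalue 9. So we may take $\nu\ge3$.

The eigenfunction for $\nu^2$ is a multiple of $\nu\cos\nu\psi-\cot\psi\sin\nu\psi$. The condition at $\pi/2$ reads
$$(\nu^2-1)\sin t=\nu\cos t,\qquad t=(4-\nu)\pi/2 .$$
If $3\le\nu\le3.7$, then $0.47\le t\le\pi/2$ while $\nu/(\nu^2-1)\le3/8$, so this equation fails. Hence $\nu>3.7$. As $1/(1+c)\ge\frac12$, the second eigenvalue of $H_1$ exceeds $3.7^2+\frac12>55/4$. So each of $H_1$ and $H_2$ has at most one eigenvalue below $55/4$.

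\medskip\noindent\emph{The case $l\ge3$.} For $f=\sin^3\psi\,h(c)$, a direct computation gives
$$H_3f=\sin^3\psi\Big[\Big(9+\frac6{1+c}\Big)h+(7c+2)h'-(1-c^2)h''\Big].$$
Take $h=1+c^2/3$. Then $f>0$ on $(0,\pi/2]$, $f'(\pi/2)=0$, and
$$H_3f-\frac{55}4f=\frac{\sin^3\psi}{12(1+c)}\big(7-49c+85c^2+45c^3\big).$$
The quadratic $7-49c+85c^2$ is positive on $[0,\frac14]$ and greater than $-\frac1{10}$ everywhere. Also $45c^3>\frac12$ for $c\ge\frac14$. So the right side is positive. Pairing with the positive first eigenfunction of $H_3$ shows that its eigenvalue exceeds $55/4$.

\medskip
With multiplicities, at most $2+3+5=10$ eigenvalues lie below $55/4$. They are among $\lambda_0,\dots,\lambda_9$, which proves the lemma.
\end{proof}

\end{document}
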